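\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Of}{\mathbb O_F}
\newcommand{\Pf}{\mathbb P_F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\half}{\frac12}
\newcommand{\ek}{\eta_{_\K}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{The $p$-adic Hasse--Davenport product relation\\ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Szpruch's $p$-adic analog of the Hasse--Davenport
product relation and of the resulting identities for $\epsilon$-factors. For a
character of conductor at least $2$, one change of variables splits the product
of Gauss sums into the required Gauss sum and an elementary quadratic sum. None
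of the individual Gauss sums has to be evaluated. The argument also covers
residual characteristic $2$, which was excluded in the original theorem.
\end{abstract}

\section{Introduction}

Let $\K$ be a field with $q$ elements, let $d$ divide $q-1$, and let $J'$ be the
group of characters of $\K^*$ of order dividing $d$. For a character $\theta$ of
$\K^*$ and a non-trivial character $\psi'$ of $\K$ put
$G(\theta,\psi')=\sum_{x\in\K^*}\theta(x)\psi'(x)$. Davenport and Hasse
\cite{DH} proved that
\begin{equation}\label{hd}
\prod_{\eta\in J'}G(\theta\eta,\psi')
=G(\theta^d,\psi'_d)\prod_{1\ne\eta\in J'}G(\eta,\psi'),
\end{equation}
where $\psi'_d(x)=\psi'(dx)$.

Suppose now that $\K$ is the residue field of a $p$-adic field $F$. For odd $p$,
Szpruch \cite{Sz} extended \eqref{hd} to the normalized Gauss sums
$\tau(\chi,\psi)$ which appear in Tate's $\epsilon$-factors. If $J$ is a lift of
$J'$ to $F^*$, $\chi^d$ is ramified and $d$ is odd, his relation reads
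$$\prod_{\eta\in J}\tau(\chi\eta,\psi)=\tau(\chi^d,\psi_d).$$
For even $d$ there is an extra factor, which depends on the parity of the
conductor $m$ of $\chi$. Our purpose is to give a simpler proof of this relation
for all $d$, see Theorem \ref{tauthm}, and of the three identities for
$\epsilon$-factors derived from it in \cite{Sz}, see Theorem \ref{epsthm}.

For $m=1$ the relation is \eqref{hd}, so the issue is $m\ge2$. The proof in
\cite{Sz} finds a closed formula for $\tau(\chi,\psi)$, raises it to the power
$d$ and compares the result with the formula for $\tau(\chi^d,\psi_d)$. For odd
$m$ this requires an explicit description of $\chi$ on $1+\Pf^{(m-1)/2}$ by a
quadratic polynomial with a second parameter, and this step is the reason for the
assumption $p\ne2$.

We work with the product itself. It is a sum over $d$ variables
$x_1,\dots,x_d$, in which only points near the diagonal contribute. There we
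substitute
$$x_i=y\Bigl(1+\sum_{j=1}^{d-1}a_j\zeta^{ij}\Bigr),$$
where $\zeta\in F$ is a primitive $d^{th}$ root of $1$, and the variables
separate. The sum over $y$ is $\tau(\chi^d,\psi_d)$. The variables $a_j$ and
$a_{d-j}$ form a hyperbolic pair, whose contribution is $1$ after normalization.
For odd $d$ this finishes the proof, for every $m\geq 2$ and every $p$. For even
$d$ the variable $a_{d/2}$ is left over, and only the sum over this variable
depends on the parity of $m$.

The localization step, Lemma \ref{loc}, is standard. It goes back to Lamprecht
\cite{La}, appears in \cite[Lemma 4.16]{De} and \cite[Section 23.6]{BH}, and is
also the starting point in \cite{Sz}. Expansion to second order around the
diagonal is familiar from the theory of hyper-Kloosterman sums modulo prime
powers, see \cite{Sm} and \cite{DF}. Evaluating a polynomial at the $d^{th}$
roots of $1$ is a device used in the proofs of \eqref{hd} by Terasoma and by
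Otsubo, see \cite[Appendix A]{Ot}. Our contribution is to combine these ideas so
that $\tau(\chi^d,\psi_d)$ splits off without being computed. Among related
results, Kahn \cite{Ka} studies the effect of Adams operations on local constants
through the Galois action, and Long, Pigno and Pinner \cite{LPP} evaluate
multiple Jacobi sums modulo $p^m$ by evaluating each Gauss sum. Langlands's First
Main Lemma compares a product like ours with a local constant of an extension of
$F$. See Ueda \cite{Ue} for a recent local proof, based on Lamprecht's formula.

Section \ref{prelim} contains the notation and the constant needed for $m=1$.
The argument for $m\ge2$ is in Sections \ref{ressec} and \ref{compsec}, and the
two theorems are stated and proved in Section \ref{mainsec}. As in \cite{Sz}, we
quote \eqref{hd} for $m=1$. A proof of \eqref{hd} is included in Section
\ref{remsec}, where we also comment on covering groups. No result of \cite{Sz} is
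used in proving Theorems \ref{tauthm} and \ref{epsthm}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $F$ be a finite extension of $\Q_p$, with ring of integers $\Of$, maximal
ideal $\Pf=\varpi\Of$ and residue field $\K$ of cardinality $q$. Let $\psi$ be a
non-trivial character of $F$, let $e(\psi)$ be the least integer $n$ with
$\psi(\Pf^n)=1$, and put $\psi_a(x)=\psi(ax)$. The formula
$\psi'(x)=\psi(\varpi^{e(\psi)-1}x)$ defines a non-trivial character of $\K$.

For a ramified character $\chi$ of $F^*$ let $m=e(\chi)$ be the least positive
integer with $\chi(1+\Pf^m)=1$, and define
$$\tau(\chi,\psi)=q^{-\frac m2}\sum_{x\in(\Of/\Pf^m)^*}
\chi(x)\psi(\varpi^{e(\psi)-m}x).$$

Throughout, $d$ is a positive integer prime to $p$, and $F$ contains a primitive
$d^{th}$ root of unity $\zeta$. Thus $d$ divides $q-1$ and $e(\psi_d)=e(\psi)$.
If $d$ is even then $p$ is odd. For odd $p$ we write $\ek$ for the character of
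$\K^*$ of order $2$, and $\sign(F)=\ek(-1)$.

We fix a lift $J$ of $J'$. This is a group of characters of $F^*/{F^*}^d$ which
restriction to $\Of^*$ maps isomorphically onto $J'$. It is cyclic of order $d$
and its elements are trivial on $1+\Pf$. The product of its elements is $1$ if
$d$ is odd, and restricts to $\ek$ if $d$ is even. Since $x\mapsto x^d$ is an
automorphism of $1+\Pf^j$ for $j\ge1$, and $(\chi\eta)^d=\chi^d$, we have
\begin{equation}\label{cond}
e(\chi\eta)=e(\chi)=e(\chi^d)\quad\text{for all }\eta\in J,
\text{ if $\chi^d$ is ramified.}
\end{equation}

\subsection{Gauss sums over the residue field}
Recall that $G(\theta,\psi')G(\theta^{-1},\psi')=\theta(-1)q$ for $\theta\ne1$.
For odd $p$ put $G_\psi(\K)=G(\ek,\psi')$. Then $G_\psi(\K)^2=\sign(F)q$ and
\begin{equation}\label{quad}
\sum_{x\in\K}\psi'(ax^2)=\ek(a)G_\psi(\K)\qquad(a\in\K^*).
\end{equation}
The following evaluation, also found in \cite{Sz}, is needed only for $m=1$.

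\begin{lem}\label{const}
The number $q^{-\frac{d-1}2}\prod_{1\ne\eta\in J'}G(\eta,\psi')$ equals $1$ if
$d$ is odd, and equals $\ek(2d)q^{-\half}G_\psi(\K)$ if $d$ is even.
\end{lem}
\begin{proof}
Let $\eta_o$ generate $J'$. For $0<j<d/2$ the pair $\eta_o^{\pm j}$ contributes
$\eta_o(-1)^j$. If $d$ is odd then $\eta_o(-1)=1$ and we are done. If $d$ is
even, the remaining character $\ek$ contributes $q^{-\half}G_\psi(\K)$. Moreover
$\eta_o(-1)=\ek(\zeta)$, as each of these signs is $1$ exactly when $2d$ divides
$q-1$. Now
$$2d=2\prod_{0<j<d}(1-\zeta^j)
=4(-1)^{\frac d2-1}\prod_{0<j<d/2}\zeta^{-j}(1-\zeta^j)^2,$$
and $(-1)^{\frac d2-1}$ is a square, because either the exponent is even or $4$
divides $d$. Hence $\ek(2d)=\prod_{0<j<d/2}\eta_o(-1)^j$.
\end{proof}

\subsection{$\epsilon$-factors and the Weil index}
This subsection is used only in Theorem \ref{epsthm}. For ramified $\chi$, Tate's
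$\epsilon$-factor, taken with the $\psi$-self dual measure, satisfies
\begin{gather}
\epsilon(\tfrac12+t,\chi,\psi)
=\bigl(\chi(\varpi)^{-1}q^{t}\bigr)^{e(\psi)-e(\chi)}\tau(\chi^{-1},\psi),
\label{eptau}\\
\epsilon(s,\chi,\psi)\,\epsilon(1-s,\chi^{-1},\psi)=\chi(-1),\label{epinv}
\end{gather}
see \cite[Section 3]{Ta}. Let $\gamma(\psi)$ be the Weil index of
$x\mapsto\psi(x^2)$. The metaplectic factor of \cite{Sz} is defined by
\begin{equation}\label{tilde}
\widetilde\epsilon(1-s,\chi^{-1},\psi)=\gamma(\psi)\chi(-1)
\frac{\epsilon(s+\half,\chi,\psi)}{\epsilon(2s,\chi^2,\psi_2)}.
\end{equation}

Weil \cite{We64} proved that $f\mapsto\gamma(\psi\circ f)$ is a character of the
Witt group of quadratic forms over $F$. For odd $d$, the substitution
$x_i=\sum_{j=0}^{d-1}a_j\zeta^{ij}$ takes $x_1^2+\dots+x_d^2$ to
$da_0^2+2d\sum_{0<j<d/2}a_ja_{d-j}$. For odd $p$, the sum of four squares is
isotropic of discriminant $1$, hence hyperbolic. Therefore
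\begin{equation}\label{weil}
\gamma(\psi)^d=\gamma(\psi_d)\quad(d\text{ odd}),\qquad
\gamma(\psi)^4=1\quad(p\text{ odd}).
\end{equation}

\section{Restriction of $\chi$ and localization of $\tau$}\label{ressec}

In this section and the next, $m=e(\chi)\ge2$. Put $k=\lfloor m/2\rfloor$ and
$$R=\Of/\Pf^m,\qquad I=\Pf^k/\Pf^m,\qquad I'=\Pf^{m-k}/\Pf^m,\qquad
\Psi(x)=\psi(\varpi^{e(\psi)-m}x).$$
The pairing $\Psi(xy)$ on $R$ is perfect, and $I$ and $I'$ are the annihilators
of each other. In particular $|I||I'|=q^m$. Since $2k\le m\le3k$, we have
$$I^2\subseteq I'\subseteq I,\qquad I'^2=0,\qquad I^3=0.$$

\begin{lem}\label{loc}
There is a unit $c=c_{\chi,\psi}$ of $R$, unique modulo $I$, such that
\begin{equation}\label{cdef}
\chi(1+t)=\Psi(-ct)\qquad(t\in I').
\end{equation}
For every character $\eta$ of $F^*$ which is trivial on $1+\Pf$,
$$\tau(\chi\eta,\psi)=\eta(c)\,q^{-\frac m2}\sum_{x\in c+I}\chi(x)\Psi(x).$$
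\end{lem}
\begin{proof}
As $I'^2=0$, the map $t\mapsto\chi(1+t)$ is a character of $I'$. This gives $c$,
which is a unit because $\chi$ is non-trivial on $1+\Pf^{m-1}$. In the sum
defining $\tau(\chi\eta,\psi)$, replacing $x$ by $x(1+t)$ with $t\in I'$
multiplies the summand by $\Psi((x-c)t)$. Averaging over $t$ leaves only the
terms with $x\in c+I$, and for these $\eta(x)=\eta(c)$.
\end{proof}

Raising \eqref{cdef} to the power $d$ shows that the same $c$ serves for the pair
$(\chi^d,\psi_d)$. Hence
\begin{equation}\label{taud}
\tau(\chi^d,\psi_d)=q^{-\frac m2}\sum_{y\in c+I}\chi(y^d)\Psi(dy).
\end{equation}

\section{Computation of the product when $e(\chi)\ge2$}\label{compsec}

For $a=(a_1,\dots,a_{d-1})$ put
$$Q(a)=d\sum_{0<j<d/2}a_ja_{d-j}+\frac d2\,a_{d/2}^2,$$
where the last term is omitted if $d$ is odd.

\begin{lem}\label{change}
The formulas $x_i=y\bigl(1+\sum_{j=1}^{d-1}a_j\zeta^{ij}\bigr)$, $1\le i\le d$,
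define a bijection $(y,a)\mapsto x$ from $(c+I)\times I^{d-1}$ to $(c+I)^d$,
under which
$$x_1+\dots+x_d=dy,\qquad x_1\cdots x_d=y^d\bigl(1-Q(a)\bigr).$$
\end{lem}
\begin{proof}
We use the fact that $\sum_{i=1}^d\zeta^{ij}=0$ unless $d$ divides $j$. It shows
that the inverse map is $y=d^{-1}\sum_ix_i$,
$a_j=(dy)^{-1}\sum_ix_i\zeta^{-ij}$. It also shows that the linear forms
$u_i=\sum_ja_j\zeta^{ij}$ satisfy
$$\sum_iu_i=0,\qquad
\sum_{i<l}u_iu_l=-\half\sum_iu_i^2=-\frac d2\sum_{j=1}^{d-1}a_ja_{d-j}=-Q(a)$$
as polynomials over $F$. The polynomials $\sum_{i<l}u_iu_l$ and $Q$ have
coefficients in $\Of$, so the identity between them holds in $R$, even if $p=2$.
Since $I^3=0$, we get $\prod_i(1+u_i)=1-Q(a)$.
\end{proof}

\begin{prop}\label{split}
With $c=c_{\chi,\psi}$,
$$\prod_{\eta\in J}\tau(\chi\eta,\psi)=\tau(\chi^d,\psi_d)\cdot
\begin{cases}1&d\text{ odd};\\
\ek(c)\,q^{-\frac m2}\sum_{a\in I}\Psi(\frac d2ca^2)&d\text{ even}.
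\end{cases}$$
\end{prop}
\begin{proof}
For $a\in I^{d-1}$ we have $Q(a)\in I^2\subseteq I'$, so
$\chi(1-Q(a))=\Psi(cQ(a))$ by \eqref{cdef}. By Lemma \ref{loc}, Lemma
\ref{change} and \eqref{taud},
\begin{align*}
\prod_{\eta\in J}\eta(c)^{-1}\tau(\chi\eta,\psi)
&=q^{-\frac{dm}2}\sum_{x\in(c+I)^d}\chi(x_1\cdots x_d)\Psi(x_1+\dots+x_d)\\
&=q^{-\frac{dm}2}\sum_{y\in c+I}\chi(y^d)\Psi(dy)\sum_{a\in I^{d-1}}\Psi(cQ(a))\\
&=\tau(\chi^d,\psi_d)\;q^{-\frac{(d-1)m}2}\sum_{a\in I^{d-1}}\Psi(cQ(a)).
\end{align*}
Each pair $(a_j,a_{d-j})$ with $0<j<d/2$ contributes the factor
$$q^{-m}\sum_{a,b\in I}\Psi(cd\,ab)=q^{-m}|I'||I|=1,$$
because the sum over $b$ vanishes unless $a\in I'$. If $d$ is odd, nothing
remains and $\prod_{\eta\in J}\eta(c)=1$. If $d$ is even, the sum over $a_{d/2}$
remains and $\prod_{\eta\in J}\eta(c)=\ek(c)$.
\end{proof}

\section{Main results}\label{mainsec}

For odd $p$ the next statement is \cite[Theorem 1]{Sz}. Our $c_{\chi,\psi}$ is
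denoted there by $c_{\chi,\psi_o}$.

\begin{thm}\label{tauthm}
Let $p$ be any prime, let $d$ be prime to $p$, and suppose that $F$ contains the
$d^{th}$ roots of unity. Let $J$ be a lift of $J'$ and let $\chi^d$ be ramified.
Then
$$\prod_{\eta\in J}\tau(\chi\eta,\psi)=\tau(\chi^d,\psi_d)\cdot
\begin{cases}
1&d\text{ odd};\\
\ek(c_{\chi,\psi})&d\text{ even},\ e(\chi)\text{ even};\\
\ek(2d)q^{-\half}G_\psi(\K)&d\text{ even},\ e(\chi)\text{ odd}.
\end{cases}$$
\end{thm}
\begin{proof}
If $m=e(\chi)=1$, then by \eqref{cond} each $\tau$ in the statement is
$q^{-\half}$ times a Gauss sum over $\K$. Divide \eqref{hd} by $q^{\frac d2}$ and
apply Lemma \ref{const}.

If $m\ge2$, Proposition \ref{split} leaves only the sum
$S=\sum_{a\in I}\Psi(\frac d2ca^2)$ for even $d$. If $m=2k$ then $I^2=0$, so
$S=|I|=q^{\frac m2}$. If $m=2k+1$, write $a=\varpi^kb$ with
$b\in\Of/\Pf^{k+1}$. The summand is $\psi'(\frac d2cb^2)$, so
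$S=q^k\ek(2dc)G_\psi(\K)$ by \eqref{quad}. In both cases
$\ek(c)q^{-\frac m2}S$ is the stated factor.
\end{proof}

We now deduce \cite[Theorem 2]{Sz}, in the same way as in that paper. Note that
$e(\psi_2)=e(\psi)$ when $p$ is odd.

\begin{thm}\label{epsthm}
Let $F$, $d$ and $J$ be as in Theorem \ref{tauthm}.
\begin{enumerate}
\item If $d$ is odd and $\chi^d$ is ramified, then
$$\prod_{\eta\in J}\epsilon(1-s,(\chi\eta)^{-1},\psi)
=q^{\frac{d-1}2(e(\psi)-e(\chi^d))}\epsilon(1-ds,\chi^{-d},\psi_d).$$
\item If $d$ is odd and $\chi^{2d}$ is ramified, then
$$\prod_{\eta\in J}\widetilde\epsilon(1-s,(\chi\eta)^{-1},\psi)
=q^{\frac{d-1}2(e(\psi_2)-e(\chi^{2d}))}
\widetilde\epsilon(1-ds,\chi^{-d},\psi_d).$$
\item If $p$ is odd and $\chi^2$ is ramified, then, with $\beta$ running over the
characters of $F^*/{F^*}^2$,
$$\prod_\beta\widetilde\epsilon(1-s,\chi^{-1}\beta,\psi)
=\sign(F)^{e(\chi)}q^{e(\psi)-e(\chi)}\epsilon(1-2s,\chi^{-2},\psi_2)^2.$$
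\end{enumerate}
\end{thm}
\begin{proof}
Let $d$ be odd and let $\chi^d$ be ramified. As $\prod_{\eta\in J}\eta=1$,
Theorem \ref{tauthm} for $\chi^{-1}$, together with \eqref{cond} and
\eqref{eptau}, gives
\begin{equation}\label{center}
\prod_{\eta\in J}\epsilon(\tfrac12+t,\chi\eta,\psi)
=\epsilon(\tfrac12+dt,\chi^d,\psi_d).
\end{equation}
Replace $\chi$ by $\chi^{-1}$ and take $t=\half-s$. Then
$\half+dt=1-ds+\frac{d-1}2$, and \eqref{eptau} turns the shift by $\frac{d-1}2$
into the power of $q$ in the first item.

For the second item, apply \eqref{center} to the numerators in \eqref{tilde} with
$t=s$. Since $\eta\mapsto\eta^2$ permutes $J$, we may also apply it to the
denominators, with $(\chi^2,\psi_2)$ and $t=2s-\half$. By \eqref{weil} the
product is
$$\gamma(\psi_d)\chi^d(-1)\,
\frac{\epsilon(ds+\half,\chi^d,\psi_d)}
{\epsilon(2ds-\frac{d-1}2,\chi^{2d},\psi_{2d})},$$
and \eqref{eptau} again turns the shift into the required power of $q$.

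For the third item put $N=e(\psi)-e(\chi)$. There are four characters $\beta$ and
their product is $1$. Two of them are unramified, and the other two agree on
$\Of^*$ with a ramified quadratic character $\eta$. By \eqref{eptau} and the
square of Theorem \ref{tauthm} for $d=2$,
\begin{align*}
\prod_\beta\epsilon(s+\tfrac12,\chi\beta,\psi)
&=\bigl(\chi(\varpi)^{-1}q^s\bigr)^{4N}
\bigl(\tau(\chi^{-1},\psi)\tau(\chi^{-1}\eta,\psi)\bigr)^2\\
&=\bigl(\chi(\varpi)^{-1}q^s\bigr)^{4N}\sign(F)^{e(\chi)}
\tau(\chi^{-2},\psi_2)^2\\
&=\sign(F)^{e(\chi)}q^N\epsilon(2s,\chi^2,\psi_2)^2.
\end{align*}
By \eqref{tilde} and \eqref{weil}, the product in the third item is this
expression divided by $\epsilon(2s,\chi^2,\psi_2)^4$. Now use \eqref{epinv}.
\end{proof}

\begin{remark*}
In \cite{Sz} the assumption that $d$ is odd in the first two items is made in the
introduction and in the proof, although it is not repeated in the statement. It
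cannot be dropped. For even $d$, replacing $\psi$ by $\psi_a$ with $a$ a
non-square unit changes the sign of the ratio of the two sides of the first
identity.
\end{remark*}

\section{Two remarks}\label{remsec}

\subsection{Covering groups}
The formulas for determinants of local coefficients matrices in
\cite[Theorem 3]{Sz} are obtained there by combining the identities of Theorem
\ref{epsthm} with computations of these matrices and of Plancherel measures. We
do not reprove the representation theoretic computations. For a cover of
$SL_2(F)$ of odd degree $d$ prime to $p$, and ramified $\chi^d$, they do not
require $p\neq2$. In the notation of \cite[Sections 6.2 and 6.4]{Sz} they give
$D_o(\sigma_o,s,\psi)=\prod_{\eta\in J}\epsilon(1-s,(\chi\eta)^{-1},\psi)$ for a
suitable lift $J$, and $\mu(\sigma_o,s)^{-1}=q^{e(\psi)-e(\chi^d)}$. Granting
these, Theorem \ref{epsthm} shows that
$$D_o(\sigma_o,s,\psi)=\mu(\sigma_o,s)^{\frac{1-d}2}
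\epsilon(1-ds,\chi^{-d},\psi_d)$$
for $p=2$ as well.

\subsection{The classical relation}
A reader who accepts \eqref{hd} can stop here. We prove it so that no case of
Theorem \ref{tauthm} rests on a citation. The method is the Euler product
argument of Weil \cite{We49}, and we claim no novelty for it. See
\cite[Appendix A]{Ot} for another elementary proof.

Let $n\in\{1,d\}$. For a monic $f\in\K[X]$ with non-zero roots
$\alpha_1,\dots,\alpha_l$, counted with multiplicity, put
$\lambda(f)=\theta(\prod\alpha_i^n)\psi'(\sum\alpha_i^n)$. Let
$L_n(\theta,T)=\sum_f\lambda(f)T^{\deg f}$. Since $\lambda(fg)=\lambda(f)\lambda(g)$,
the Euler product gives
$$\log L_n(\theta,T)=\sum_{r\ge1}\frac{T^r}r\sum_{\alpha\in\K_r^*}
\theta(\mathrm N\alpha^n)\psi'(\operatorname{Tr}\alpha^n),$$
where $\K_r$ is the extension of $\K$ of degree $r$, with norm $\mathrm N$ and
trace $\operatorname{Tr}$. The norm is onto, so the $\eta\circ\mathrm N$ with
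$\eta\in J'$ are all the characters of $\K_r^*$ of order dividing $d$. Thus
$x\in\K_r^*$ has $\sum_{\eta\in J'}\eta(\mathrm Nx)$ roots of degree $d$ in
$\K_r$, and
$$L_d(\theta,T)=\prod_{\eta\in J'}L_1(\theta\eta,T).$$

Parametrize $f$ by the elementary symmetric functions $e_1,\dots,e_l$ of its
roots, with $e_l\ne0$. For $n=1$ we have $\lambda(f)=\theta(e_l)\psi'(e_1)$.
Summing over $e_1$ kills the degrees $l\ge2$, so
$L_1(\theta,T)=1+G(\theta,\psi')T$. For $n=l=d$, Newton's identities give
$\sum\alpha_i^d=(-1)^{d-1}de_d+P(e_1,\dots,e_{d-1})$ for a polynomial $P$ with
integer coefficients. Since $\theta^d((-1)^{d-1})=1$, comparing coefficients of
$T^d$ yields
$$\prod_{\eta\in J'}G(\theta\eta,\psi')=C\cdot G(\theta^d,\psi'_d),\qquad
C=\sum_{e\in\K^{d-1}}\psi'(P(e)).$$
The constant $C$ does not depend on $\theta$. For $\theta=1$ we have
$G(1,\psi')=G(1,\psi'_d)=-1$, so $C=\prod_{1\ne\eta\in J'}G(\eta,\psi')$. This
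proves \eqref{hd}.

\begin{thebibliography}{99}

\bibitem{BH} C.~J. Bushnell and G. Henniart, \emph{The local Langlands conjecture
for $GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem{DF} R. D\k{a}browski and B. Fisher, A stationary phase formula for
exponential sums over $\mathbb Z/p^m\mathbb Z$ and applications to
$GL(3)$-Kloosterman sums, \emph{Acta Arith.} 80 (1997), 1--48.

\bibitem{DH} H. Davenport and H. Hasse, Die Nullstellen der
Kongruenzzetafunktionen in gewissen zyklischen F\"allen, \emph{J. Reine Angew.
Math.} 172 (1935), 151--182.

\bibitem{De} P. Deligne, Les constantes des \'equations fonctionnelles des
fonctions $L$, in \emph{Modular functions of one variable II}, Lecture Notes in
Math. 349, Springer, 1973.

\bibitem{Ka} B. Kahn, Quelques calculs de sommes de Gauss, \emph{Ann. Sci. Math.
Qu\'ebec} 36 (2012), 487--500.

\bibitem{La} E. Lamprecht, Allgemeine Theorie der Gau{\ss}schen Summen in
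endlichen kommutativen Ringen, \emph{Math. Nachr.} 9 (1953), 149--196.

\bibitem{LPP} M. Long, V. Pigno and C. Pinner, Evaluating prime power Gauss and
Jacobi sums, arXiv:1410.6179.

\bibitem{Ot} N. Otsubo, Hypergeometric functions over finite fields,
arXiv:2108.06754.

\bibitem{Sm} R.~A. Smith, On $n$-dimensional Kloosterman sums, \emph{J. Number
Theory} 11 (1979), 324--343.

\bibitem{Sz} D. Szpruch, A $p$-adic analog of Hasse-Davenport product relation
involving $\epsilon$-factors, arXiv:2306.10928.

\bibitem{Ta} J. Tate, Number theoretic background, in \emph{Automorphic forms,
representations and $L$-functions}, Proc. Sympos. Pure Math. 33, Part 2, Amer.
Math. Soc., 1979, 3--26.

\bibitem{Ue} F. Ueda, A local proof of Langlands's First Main Lemma for local
epsilon factors over nonarchimedean local fields, arXiv:2610.10583.

\bibitem{We49} A. Weil, Numbers of solutions of equations in finite fields,
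\emph{Bull. Amer. Math. Soc.} 55 (1949), 497--508.

\bibitem{We64} A. Weil, Sur certains groupes d'op\'erateurs unitaires, \emph{Acta
Math.} 111 (1964), 143--211.

\end{thebibliography}
\end{document}
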